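\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\EF}{\mathbf{EF}}
\newcommand{\SF}{\mathbf{SF}}
\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\DL}{\mathsf{DL}}
\newcommand{\Comb}{\mathsf{Comb}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\eq}{\leftrightarrow}

\begin{document}

\title{Extended and Substitution Frege Systems:\\ Width Does Not Decide Their Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we ask when the extended Frege system $\EF$ of a non-classical logic simulates its substitution Frege system $\SF$. For intermediate and transitive modal logics, the known results suggest that this happens exactly when the logic has finite width. We show that both halves of this picture fail. First, we construct a finitely axiomatizable intermediate logic of width at most five, and a finitely axiomatizable extension of $\mathsf{K4}$ of width at most two, in which certain formulas of size $O(n)$ have polynomial-size $\SF$-proofs but need $2^n$ lines in $\EF$. These separations are unconditional, whereas for logics of bounded branching only conditional ones were known. The lower bound translates a proof into Horn formulas and uses unit propagation to build a countermodel. Second, we present an extension of $\mathsf{GL}$ of unbounded width whose two systems are polynomially equivalent.
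\end{abstract}

\tableofcontents

\section{Introduction}

A Frege system can be strengthened in two standard ways \cite{CR}. One may let a new atom abbreviate a formula, which gives the \emph{extended Frege} system $\EF$. One may also let a proved formula be reused under any substitution, which gives the \emph{substitution Frege} system $\SF$. Over classical logic, the two systems are polynomially equivalent \cite{Dowd,KP}. Over an intermediate or a modal logic, $\SF$ still simulates $\EF$, but the converse depends on the logic. The \emph{comparison problem} is to determine the logics for which it holds, preferably by a property of their Kripke frames. This paper concerns the main candidate for such a property, namely \emph{finite width}. We first recall how the candidate arose.

The lower bounds in this area grew out of the feasible disjunction property, established for the intuitionistic propositional logic $\IPC$ by Buss and Mints \cite{BM} and Buss and Pudl\'ak \cite{BP}. Hrube\v{s} \cite{HruInt,HruMod} turned a monotone form of this property into exponential lower bounds on the number of lines in Frege proofs, and hence on the size of $\EF$-proofs, for $\IPC$ and several modal logics. Akbar Tabatabai and Jalali \cite{AJ} developed his translation of proofs into a general tool for intuitionistic modal calculi, and Akbar Tabatabai \cite{Tab} recently refined it to separate the extended Frege systems of different linear logics.

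The comparison problem itself was studied systematically by Je\v{r}\'abek \cite{Jer09}. On one side, he proved that $\SF$ has an exponential speed-up over $\EF$ in every intermediate or transitive modal logic of unbounded branching. On the other side, he proved that the systems are equivalent for the extensions of $\mathsf{KB}$, for the logics of finite width and depth, and for the basic logics of finite width, such as $\mathsf{LC}$, $\mathsf{K4BW}_k$, $\mathsf{S4BW}_k$ and $\mathsf{GLBW}_k$. Later \cite{Jer23}, he separated the systems for the basic logics of bounded branching and unbounded width, under assumptions such as $\mathrm{PSPACE}\neq\mathrm{NP}$. As the introduction of \cite{Jer23} points out, the earlier results neither locate the boundary between the two behaviours nor show that a sharp one exists, and the new separations remain conditional. Still, for intermediate and transitive modal logics, all these results fit a boundary at finite width. This leaves two questions. Are the systems equivalent for every finitely axiomatizable logic of finite width? Are they inequivalent for every such logic of unbounded width?

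\subsubsection*{Our contribution}
We answer both questions negatively. We first define an intermediate logic by two axioms and show that, even after adding the axiom of width five, it has theorems $\Theta_n$ of size $O(n)$ with polynomial-size $\SF$-proofs and no $\EF$-proofs with fewer than $2^n$ lines (Theorem \ref{Main} and Corollary \ref{WidthFive}). Over $\mathsf{K4}$, width two is enough (Theorem \ref{WidthTwo}). Branching is bounded by width, so these are, to our knowledge, the first unconditional separations of the two systems for logics of bounded branching. We then give a finitely axiomatizable extension of $\mathsf{GL}$ of unbounded width for which the systems are equivalent (Theorem \ref{CombThm}). The logics are designed for these purposes; we do not remove the assumptions from the theorems of \cite{Jer23}.

Our lower bound resembles the method of Akbar Tabatabai and Jalali \cite{AJ}, which in turn comes from Hrube\v{s}. Their idea is to leave a proof unnormalized, record what its steps need as Horn formulas in fresh atoms, and apply unit propagation to these formulas. Their translation is syntactic and requires the axioms to have a constructive shape, which, as they prove, is impossible for any intermediate logic other than $\IPC$. We translate relative to a fixed Kripke model. Our fresh atoms name positions in that model, all axioms but one are absorbed by validity in the frame, and each instance of the remaining axiom leaves at most one Horn formula. Unit propagation then tells us where to attach a new root.

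The construction uses two familiar ideas. Ladder frames whose points are named by recursively defined formulas are a classical tool of modal and intermediate logic; see Fine \cite{Fine} and the book \cite{CZ}. The exponential growth comes from the relation $FS=S^2F$ of Baumslag and Solitar \cite{BS}, a standard source of short equations with long derivations.

Section \ref{Prelim} fixes the terminology and states the results we quote. Section \ref{Doubling} constructs the intermediate logic and its frames, and Section \ref{Separation} proves the separation. Section \ref{Modal} treats the modal logic of width two and the modal logic of unbounded width.

\section{Preliminaries}\label{Prelim}

Small Roman letters $p,q,\dots$ denote atoms, and $A,B,\varphi,\dots$ denote formulas. We write $\boxdot A$ for $A\wedge\Box A$, and an empty conjunction is $\top$.

\subsection{Logics and Frames}
An \emph{intermediate logic} is a consistent extension of $\IPC$ closed under substitution and modus ponens. A \emph{transitive modal logic} is a normal extension of $\mathsf{K4}$. By $L+\A$ we mean the least logic of the same kind containing $L$ and $\A$. For background, see \cite{CZ}.

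Intuitionistic frames are partial orders and modal frames are transitive relations. A point $w$ \emph{sees} $w'$ if $w\leq w'$, or $wRw'$ in the modal case. The \emph{cone} of $w$ consists of $w$ and the points it sees; truth at $w$ depends only on this cone. An \emph{antichain} is a set of points none of which sees another. A frame has \emph{width at most $m$} if no cone contains an antichain of size $m+1$. For $m\geq1$, this holds if and only if the frame validates
\[
bw_m=\bigvee_{i=0}^m\Big(q_i\to\bigvee_{j\neq i}q_j\Big),
\quad\text{respectively}\quad
BW_m=\bigvee_{i=0}^m\Box\Big(\bigwedge_{j\neq i}\boxdot q_j\to q_i\Big).
\]
A logic has width at most $m$ if it contains the corresponding formula, and \emph{finite width} if it does so for some $m$. Otherwise, it has \emph{unbounded width}.

In an intuitionistic model, $[A]$ is the set of points where $A$ is \emph{false}, and $\dn Z$ is the set of points that see some point of $Z$. Thus $[A]=\dn[A]$, and
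\[
[A\wedge B]=[A]\cup[B],\qquad [A\vee B]=[A]\cap[B],\qquad [A\to B]=\dn([B]\setminus[A]).
\]

We set $\mathsf{GL}=\mathsf{K4}+\{\Box(\Box p\to p)\to\Box p\}$ and $\mathsf{GL.3}=\mathsf{GL}+\{BW_1\}$. The latter, also called $\mathsf{GLBW}_1$, is the logic of the finite strict linear orders \cite{CZ}.

\subsection{Frege Systems}
Let $L$ be given by finitely many axioms over $\IPC$ or $\mathsf{K4}$. Its \emph{Frege system} has all instances of these axioms and of a fixed finite axiomatization of the base logic, together with modus ponens and, in the modal case, necessitation. The system $L$-$\EF$ also allows \emph{extension axioms} $e\eq A$, where the atom $e$ does not occur in $A$, in an earlier line, or in the last line. The system $L$-$\SF$ instead allows the inference of $\sigma(A)$ from $A$, for any substitution $\sigma$.

The \emph{size} of a formula or a proof is its number of symbols, with an atom counted as one symbol. A system \emph{p-simulates} another if proofs in the second can be converted in polynomial time into proofs of the same formulas in the first. Two systems are \emph{p-equivalent} if each p-simulates the other.

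\begin{rem}
Every instance of a fixed theorem or a fixed derivable rule has a derivation of linear size with a constant number of lines. We use this without mention. It also shows that choosing another Frege system with the same consequence relation changes our lower bounds only by a constant factor.
\end{rem}

\begin{thm}[Je\v{r}\'abek \cite{Jer09}]\label{Quoted}
For every logic $L$ as above, $L$-$\SF$ p-simulates $L$-$\EF$. Moreover, $\mathsf{GL.3}$-$\EF$ p-simulates $\mathsf{GL.3}$-$\SF$.
\end{thm}

\section{The Doubling Logic}\label{Doubling}

Suppose that formulas can point to positions along a line, and that we have an operator $S$ that moves a pointer one step and an operator $F$ that doubles distances. Then $FS=S^2F$, and so $F^nS=S^{2^n}F^n$. Suppose also that an axiom lets some property advance by one step. A short formula can then say that the property crosses an interval of length $2^n$. With substitution, this statement follows from two instances of the statement for $n-1$. Without substitution, we expect each step to need its own instance of the axiom.

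The difficulty is that the axiom $FS=S^2F$ must hold under \emph{every} valuation. We therefore cannot use atoms to mark the parts of the frame. The order itself must ensure that an arbitrary valuation yields either a correct pointer or nothing. In this section, we build such an order of width four.

\subsection{The Frame}

The frame has a ladder, which provides the steps, and a chain, which leaves the ladder and returns to it about twice as far down.

\begin{dfn}\label{Frame}
The set $W$ consists of the \emph{ladder points} $x_{i,a}$, for $i\in\mathbb{N}$ and $a\in\{0,1,2\}$, and the \emph{jump points} $y_k$, for $k\in\mathbb{N}$. We call $X_i=\{x_{i,0},x_{i,1},x_{i,2}\}$ the \emph{level} $i$. Partition the union of the levels $i\geq8$ into sets $C_k$ as follows. For $m\geq0$ and $j=8m+8$, put
\begin{align*}
C_{4m}&=\{x_{j,0}\}, & C_{4m+2}&=\{x_{j,2},x_{j+1,0},x_{j+1,1}\},\\
C_{4m+1}&=\{x_{j,1}\}, & C_{4m+3}&=\{x_{j+1,2}\}\cup X_{j+2}\cup\dots\cup X_{j+7}.
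\end{align*}
The strict order on $W$ is given by:
\begin{itemize}
\item $x_{i,a}<x_{j,b}$ iff $i\geq j+2$, or $i=j+1$ and $a\neq b$;
\item $y_k<y_l$ iff $k>l$;
\item $y_k<x_{j,b}$ iff $k\geq j$;
\item $x_{i,a}<y_l$ iff $x_{i,a}\in C_k$ for some $k\geq l$.
\end{itemize}
\end{dfn}

\begin{lem}\label{FrameLemma}
The following hold.
\begin{itemize}
\item[$(i)$] Every point of $C_k$ has level at least $k+5$.
\item[$(ii)$] The relation $<$ is a strict partial order.
\item[$(iii)$] An antichain of ladder points with at least three elements is a level. Hence every antichain in $W$ has at most four elements.
\end{itemize}
\end{lem}
\begin{proof}
For $(i)$, if $4m\leq k\leq4m+3$, the level is at least $8m+8\geq k+5$.

For $(ii)$, irreflexivity is immediate. Suppose $w<w'<w''$ and distinguish the cases by the kinds of the three points. In the case $xxx$, the levels of $w$ and $w''$ differ by at least two. The case $xxy$ holds because a point of a greater level lies in a set $C_k$ with an index at least as large. The cases $xyx$ and $yxy$ follow from $(i)$. The cases $xyy$, $yxx$, $yyx$ and $yyy$ are immediate from the definition.

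For $(iii)$, the levels in an antichain differ by at most one. If two levels occur, all its points have the same second index, so it has two elements. Finally, the jump points form a chain.
\end{proof}

\subsection{The Pointers and their Properties}

A pointer to a level will be a triple $\bar A=(A_0,A_1,A_2)$ of formulas. Whenever $a\in\{0,1,2\}$ is given, $b$ and $c$ denote the other two indices, in increasing order. We write $\bar A\eq\bar B$ for $\bigwedge_a(A_a\eq B_a)$, and denote composition of operators by juxtaposition.

\begin{dfn}
Define the triples $s\bar A$, $G\bar A$ and the formula $J\bar A$ by
\begin{align*}
(s\bar A)_a&=A_a\to A_b\vee A_c,\\
J\bar A&=\textstyle\bigwedge_a(s\bar A)_a\to\bigvee_aA_a,\\
(G\bar A)_a&=Js^{a+1}\bar A\to Js^a\bar A\vee(s^3\bar A)_0,
\end{align*}
and set $S=s^4$ and $F=SG$. In a model, put
\[
K_a(\bar A)=([A_b]\cap[A_c])\setminus[A_a],\qquad\text{so that}\qquad[(s\bar A)_a]=\dn K_a(\bar A).
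\]
The triple $\bar A$ is \emph{void} if all $[A_a]$ are empty. In a model on $W$, it \emph{points to the level $i$} if $[A_a]=\dn x_{i,\rho(a)}$ for all $a$, where $\rho$ is a permutation. It points there \emph{canonically} if $\rho$ is the identity.
\end{dfn}

The operators $s$, $S$, $G$ and $F$ use only $\wedge$, $\vee$ and $\to$, so they send void triples to void triples.

\begin{lem}\label{Basic}
The first two claims hold in any model, and the third in any model on $W$.
\begin{itemize}
\item[$(i)$] If $a\neq a'$, no point of $K_a(\bar A)$ sees a point of $K_{a'}(\bar A)$. In particular, these sets are disjoint.
\item[$(ii)$] If some $[A_a]$ is empty, then $s^2\bar A$ is void.
\item[$(iii)$] If $\bar A$ points to the level $i$ with permutation $\rho$, then $K_a(\bar A)=\{x_{i+1,\rho(a)}\}$. Hence $s\bar A$ points to the level $i+1$ with the same permutation.
\end{itemize}
\end{lem}
\begin{proof}
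For $(i)$, we have $K_{a'}(\bar A)\subseteq[A_a]$, so a point that sees $K_{a'}(\bar A)$ lies in $[A_a]$. For $(ii)$, the sets $K_b(\bar A)$ and $K_c(\bar A)$ are empty. Thus at most one component of $s\bar A$ is false anywhere, and all three sets $K_{a'}(s\bar A)$ are empty. For $(iii)$, a jump point sees all or none of $X_i$, a ladder point of level at least $i+2$ sees all of it, and one of level at most $i$ sees at most one of its points. So the points that see exactly two points of $X_i$ are those of $X_{i+1}$, and $x_{i+1,a}$ misses exactly $x_{i,a}$.
\end{proof}

The next lemma is the reason for the shape of the ladder. It says that iterating $s$ turns an arbitrary triple into a pointer or destroys it.

\begin{lem}[Normalization]\label{Normal}
In a model on $W$, if each component of $s^2\bar A$ is false somewhere, then $s^2\bar A$ points to a level. Consequently, for every $\bar A$, the triple $S\bar A$ either is void or points to a level.
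\end{lem}
\begin{proof}
Put $P_a=K_a(\bar A)$ and $Q_a=K_a(s\bar A)$. Thus $Q_a$ consists of the points that see a point of $P_b$ and a point of $P_c$, but no point of $P_a$. By assumption, all $Q_a$ are non-empty. Choose any $w_a\in Q_a$. By Lemma \ref{Basic}$(i)$, these three points form an antichain. We claim that none is a jump point.

Suppose, by symmetry, that $w_2=y_k$. Then $w_0$ and $w_1$ are ladder points of level greater than $k$ that do not see $y_k$. The point $y_k$ sees some $o_0\in P_0$ and some $o_1\in P_1$. These two are incomparable, so one is a ladder point; by symmetry, let it be $o_0$. Its level is at most $k$ and $w_0$ does not see it, so $w_0$ has level exactly $k+1$. Hence each point strictly above $w_0$ is a ladder point of level at most $k$ or a jump point $y_l$ with $l<k$, and $y_k$ sees all of these. Now $w_0$ sees a point of $P_2$ and $y_k$ sees none. It follows that $w_0\in P_2$. But $w_0$ also sees a point of $P_1$, contradicting Lemma \ref{Basic}$(i)$.

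By Lemma \ref{FrameLemma}$(iii)$, every choice of $w_0,w_1,w_2$ is therefore a level. Distinct levels are disjoint, so each $Q_a$ is a singleton, and $s^2\bar A$ points to a level. The last claim follows from parts $(ii)$ and $(iii)$ of Lemma \ref{Basic}.
\end{proof}

\begin{lem}[Doubling]\label{Double}
Let $\bar A$ point to the level $i$ in a model on $W$. If $4$ divides $i$, then $F\bar A$ points canonically to the level $2i+12$. Otherwise, $F\bar A$ is void.
\end{lem}
\begin{proof}
A ladder point that sees all of $X_i$ also sees a point of $X_{i+1}$. So $y_i$ is the only point that sees all of $X_i$ and none of $X_{i+1}$, and $[J\bar A]=\dn y_i$. In the same way, $[Js^k\bar A]=\dn y_{i+k}$ for all $k$. We have
\[
\dn y_{i+a}\setminus\dn y_{i+a+1}=\{y_{i+a}\}\cup C_{i+a}.
\]
For $a\leq2$, the point $y_{i+a}$ sees no point of $X_{i+3}$, while each point of $C_{i+a}$ sees all of $X_{i+3}$ by Lemma \ref{FrameLemma}$(i)$. Therefore $[(G\bar A)_a]=\dn C_{i+a}$.

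Write $m=\lfloor i/4\rfloor$ and $j=8m+8$. If $i=4m$, then $\dn C_{i+a}=\dn x_{j,a}$, since $x_{j+1,0}$ and $x_{j+1,1}$ see $x_{j,2}$. So $G\bar A$ points canonically to $2i+8$, and $F\bar A$ to $2i+12$.

Otherwise, every point of $C_{i+2}$ sees a point of $C_i$. Indeed, for $i=4m+1$, all points of $C_{4m+3}$ see $x_{j,1}$. For $i=4m+2$, the point $x_{j+8,0}$ sees $x_{j,2}$. For $i=4m+3$, the point $x_{j+8,1}$ sees $x_{j+1,2}$. Thus $[(G\bar A)_2]\subseteq[(G\bar A)_0]$ and $K_0(G\bar A)$ is empty. By Lemma \ref{Basic}$(ii)$, the triple $s^3G\bar A$ is void, and so is $F\bar A$.
\end{proof}

\subsection{The Axioms}

\begin{dfn}
The \emph{doubling logic} is $\DL=\IPC+\{(Dbl),(Step)\}$, where
\begin{align*}
(Dbl)&\qquad FSS\bar p\eq SSFS\bar p,\\
(Step)&\qquad (SS\bar p)_0\to(S\bar p)_0\vee bw_4.
\end{align*}
Here $bw_4$ is written in the atoms $q_0,\dots,q_4$, which are distinct from $\bar p$.
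\end{dfn}

Informally, $(Step)$ says that a point which sees an antichain of size five and some level must also see the level four steps further down. It holds in $W$ because $W$ has no such antichain. The following frames violate it, but only at one place.

\begin{dfn}
For $z\geq1$, the frame $W_z$ is obtained from $W$ by adding two points $t$ and $r$. The point $t$ sees only itself. The point $r$ sees itself, $t$, and the cone of $y_z$. No point of $W$ sees a new point. A model on $W_z$ \emph{extends} a model $\M$ on $W$ if its restriction to $W$ is $\M$.
\end{dfn}

The point $r$ sees all of $X_i$ if $i\leq z$, and none of it otherwise. The frame $W_z$ has width at most five. If $\N$ extends $\M$, every formula has the same truth values on $W$ in both models.

\begin{lem}\label{Root}
Let $\N$ be a model on $W_z$ extending $\M$. For all $\bar A$ and $a$, the formula $(S\bar A)_a$ is true at $t$. It is false at $r$ if and only if $S\bar A$ points in $\M$ to a level $i\leq z$.
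\end{lem}
\begin{proof}
For any $\bar B$, the formula $(s\bar B)_a$ is false at $t$ iff $t\in K_a(\bar B)$. These sets are disjoint, so at most one component of $s\bar B$ is false at $t$. Hence $t\notin K_a(s\bar B)$ for all $a$ and $\bar B$, which proves the first claim.

The ``if'' part of the second claim holds by persistence. Conversely, by symmetry, let $a=0$, and let $r$ see a point $w\in K_0(s^3\bar A)$. The components $1$ and $2$ of $s^3\bar A$ are then false at $r$, so $r$ sees some $w_1\in K_1(s^2\bar A)$ and $w_2\in K_2(s^2\bar A)$. Neither is $t$. Neither is $r$, as they are incomparable. So both lie in $W$, and between them they refute all three components of $s^2\bar A$.

By Lemma \ref{Normal}, the triple $s^2\bar A$ points in $\M$ to some level $j$, and $w_1\in X_{j+1}$ by Lemma \ref{Basic}$(iii)$. Thus $r$ sees all of $X_{j+1}$ and refutes $(s^3\bar A)_0$. This gives $w\neq r$, and we know that $w\neq t$. Hence $w\in X_{j+2}$, so $j+2\leq z$. This is the level to which $S\bar A$ points.
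\end{proof}

\begin{thm}\label{Valid}
The axiom $(Dbl)$ is valid in $W$ and in every $W_z$.
\end{thm}
\begin{proof}
Take any model on $W$. By Lemma \ref{Normal}, the triple $S\bar p$ is void or points to a level $i$. If it points to $i$ and $4$ divides $i$, then by Lemma \ref{Double} both sides point canonically to
\[
2(i+4)+12=(2i+12)+8.
\]
In the other cases, both sides are void. In a model on $W_z$, the two sides therefore agree on $W$. Each is of the form $S\bar A$, so they also agree at $t$ and $r$ by Lemma \ref{Root}.
\end{proof}

Both axioms are valid in $W$, so $\DL$ is consistent.

\section{The Exponential Separation}\label{Separation}

In this section, we prove the main result. Subsection \ref{Short} defines the hard formulas and gives their $\SF$-proofs. The lower bound then needs two ingredients. The first, in Subsection \ref{Translation}, translates a Frege proof into Horn formulas that describe where the root $r$ can be attached without falsifying any line. The second, in Subsection \ref{Propagation}, finds such a place by unit propagation. We combine them in Subsection \ref{MainSub}.

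\subsection{The Formulas and their Short Proofs}\label{Short}

We want to express $(F^nSS\bar p)_0\to(F^nS\bar p)_0\vee bw_4$. This formula has exponential size, so we name the intermediate triples by atoms.

\begin{dfn}
Let $\bar u^j$ and $\bar v^j$, for $j\in\mathbb{N}$, be triples of new atoms. Put $E_n(\bar u)=\bigwedge_{j<n}(\bar u^j\eq F\bar u^{j+1})$, and let $\Theta_n$ be
\[
E_n(\bar u)\wedge E_n(\bar v)\wedge(\bar u^n\eq S\bar p)\wedge(\bar v^n\eq SS\bar p)\wedge v^0_0\;\to\;u^0_0\vee bw_4.
\]
\end{dfn}

Since $S$ and $F$ are fixed operators, $\Theta_n$ has size $O(n)$.

\begin{thm}\label{Upper}
A $\DL$-$\SF$-proof of $\Theta_n$ can be constructed in time polynomial in $n$.
\end{thm}
\begin{proof}
The formula $\Theta_0$ follows from $(Step)$ by replacement of equivalents. We derive $\Theta_{k+1}$ from $\Theta_k$. Put $\bar A=GS\bar p$. Then $S\bar A$ is the triple $FS\bar p$, and $(Dbl)$ reads $FSS\bar p\eq SSS\bar A$.

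Let $H$ be the antecedent of $\Theta_{k+1}$. Among its conjuncts are $\bar u^k\eq F\bar u^{k+1}$ and $\bar u^{k+1}\eq S\bar p$, as well as $\bar v^k\eq F\bar v^{k+1}$ and $\bar v^{k+1}\eq SS\bar p$. Replacing equivalents in the fixed operator $F$ and using $(Dbl)$, we obtain
\begin{equation}\label{e1}
H\to E_k(\bar u)\wedge E_k(\bar v)\wedge(\bar u^k\eq S\bar A)\wedge(\bar v^k\eq SSS\bar A)\wedge v^0_0.
\end{equation}
Take triples $\bar h^0,\dots,\bar h^k$ of new atoms. Substituting $\bar A$ for $\bar p$ and $\bar h$ for $\bar v$ in $\Theta_k$ gives
\begin{equation}\label{e2}
E_k(\bar u)\wedge E_k(\bar h)\wedge(\bar u^k\eq S\bar A)\wedge(\bar h^k\eq SS\bar A)\wedge h^0_0\to u^0_0\vee bw_4.
\end{equation}
Substituting $S\bar A$ for $\bar p$ and $\bar h$ for $\bar u$ in $\Theta_k$ gives
\begin{equation}\label{e3}
E_k(\bar h)\wedge E_k(\bar v)\wedge(\bar h^k\eq SS\bar A)\wedge(\bar v^k\eq SSS\bar A)\wedge v^0_0\to h^0_0\vee bw_4.
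\end{equation}
From \eqref{e1}, \eqref{e3} and \eqref{e2}, we get
\[
E_k(\bar h)\wedge(\bar h^k\eq SS\bar A)\to\Theta_{k+1}.
\]
It remains to remove the atoms $\bar h^j$. For $j=0,\dots,k-1$, in this order, the triple $\bar h^j$ occurs in the current formula only in the conjunct $\bar h^j\eq F\bar h^{j+1}$. We substitute $F\bar h^{j+1}$ for $\bar h^j$ and discard this conjunct, which has become provable. Finally, we substitute $SS\bar A$ for $\bar h^k$ and discard the last conjunct. This yields $\Theta_{k+1}$.

The stage has $O(k+1)$ steps on formulas of size $O(k+1)$. Each is a substitution, a rearrangement of a conjunction, or an instance of a fixed derivable rule. The line $\Theta_k$ is proved once and used twice. Hence the $n$ stages together take polynomial time.
\end{proof}

\subsection{The Translation and the Preservation of Truth}\label{Translation}

From now on, $\A$ is a finite set of formulas that are valid in every $W_z$, and $L=\DL+\A$.

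\begin{dfn}
For each $i\in\mathbb{N}$, let $\langle i\rangle$ be a fresh atom, read as ``the root sees the level $i$''. Let $I_z$ be the classical assignment that makes $\langle i\rangle$ true iff $i\leq z$. Fix a model $\M$ on $W$. The \emph{Horn translation} of a Frege proof $\pi$ in $L$ is the set $\Sigma_\pi$ of all formulas
\[
\langle i\rangle\to\langle i+4\rangle
\]
such that $\pi$ uses an instance of $(Step)$ in which $\bar p$ is replaced by a triple $\bar A$, and $S\bar A$ points to the level $i$ in $\M$.
\end{dfn}

Each instance of $(Step)$ contributes at most one formula to $\Sigma_\pi$, however large the substituted formulas are. Moreover, $\Sigma_\pi$ does not depend on $z$. This is the essential point: the pointers are evaluated in $W$, whose points cannot see the root.

\begin{thm}[Preservation]\label{Preserve}
Let $\pi$ be a Frege proof in $L$, and let $\N$ be a model on $W_z$ extending $\M$. If $I_z$ satisfies $\Sigma_\pi$, then every line of $\pi$ is true at every point of $\N$.
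\end{thm}
\begin{proof}
Modus ponens preserves truth, so it suffices to consider the axioms. The axioms of $\IPC$, the formulas of $\A$ and, by Theorem \ref{Valid}, the axiom $(Dbl)$ are valid in $W_z$. So all their instances are true in $\N$.

Consider an instance of $(Step)$ in $\pi$, with $\bar A$ in place of $\bar p$. The cone of a point other than $r$ has no antichain of size five, so the instance of $bw_4$ is true at each such point. If the instance of $(Step)$ fails anywhere, it follows that $(SS\bar A)_0$ is true at $r$ and $(S\bar A)_0$ is false at $r$. By Lemma \ref{Root}, the triple $S\bar A$ points in $\M$ to a level $i\leq z$. Then $SS\bar A$ points to $i+4$, and the same lemma gives $i+4>z$. Thus $I_z$ falsifies the member $\langle i\rangle\to\langle i+4\rangle$ of $\Sigma_\pi$, a contradiction.
\end{proof}

\subsection{The Unit Propagation}\label{Propagation}

We now look for an assignment $I_z$ that satisfies the translation. The procedure is unit propagation from the unit $\langle z_0\rangle$, in the presence of the Horn formulas $\langle i+1\rangle\to\langle i\rangle$, which hold under every $I_z$. We allow an arbitrary step length for use in Section \ref{Modal}.

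\begin{lem}\label{Unit}
Let $d\geq1$, and let $\Sigma$ be a set of $N$ formulas of the form $\langle i\rangle\to\langle i+d\rangle$. For every $z_0$, there is $z$ with $z_0\leq z\leq z_0+dN$ such that $I_z$ satisfies $\Sigma$.
\end{lem}
\begin{proof}
Start with $z=z_0$. As long as $I_z$ falsifies some $\langle i\rangle\to\langle i+d\rangle$ in $\Sigma$, that is, $i\leq z<i+d$, replace $z$ by $i+d$. This increases $z$ by at most $d$, and the formula just used remains true afterwards. So there are at most $N$ rounds.
\end{proof}

\subsection{The Main Theorem}\label{MainSub}

\begin{thm}\label{Main}
Let $\A$ be a finite set of formulas valid in every $W_z$, and let $L=\DL+\A$. The formulas $\Theta_n$ have size $O(n)$ and polynomial-size $L$-$\SF$-proofs, but every $L$-$\EF$-proof of $\Theta_n$ has at least $2^n$ lines.
\end{thm}
\begin{proof}
The upper bound is Theorem \ref{Upper}. Suppose that $\Theta_n$ has an $L$-$\EF$-proof with fewer than $2^n$ lines. Replace the extension atoms by their defining formulas, starting with the last one. Instances of axioms and rules remain instances, the conclusion is unchanged, and each extension axiom takes the form $A\eq A$, which we prove in $\IPC$. We obtain a Frege proof $\pi$ of $\Theta_n$ with fewer than $2^n$ instances of $(Step)$.

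Let $f(i)=2i+12$ and $z_0=f^n(4)$. The function $f$ preserves divisibility by $4$ and doubles differences, so $f^n(8)=z_0+4\cdot2^n$. Define a model $\M$ on $W$ as follows:
\begin{itemize}
\item $\bar p$ points canonically to the level $0$;
\item for $j\leq n$, the triples $\bar u^j$ and $\bar v^j$ point canonically to the levels $f^{n-j}(4)$ and $f^{n-j}(8)$, respectively;
\item $q_0,q_1,q_2,q_3$ are true exactly on the cones of $x_{1,0},x_{1,1},x_{1,2},y_0$, respectively, and $q_4$ is true nowhere;
\item all other atoms are true everywhere.
\end{itemize}
The translation $\Sigma_\pi$ relative to $\M$ has fewer than $2^n$ members. By Lemma \ref{Unit}, there is $z$ such that $I_z$ satisfies $\Sigma_\pi$ and
\begin{equation}\label{e4}
f^n(4)\leq z<f^n(8).
\end{equation}
Extend $\M$ to a model $\N$ on $W_z$. Among the new points, make $q_4$ true only at $t$, and make $q_0,\dots,q_3$ true at neither. Make every other atom true at $t$, and true at $r$ iff it is true at $y_z$. This valuation is persistent. By Theorem \ref{Preserve}, the formula $\Theta_n$ is true at $r$.

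We show that it is false there. Consider an equivalence of triples in the antecedent of $\Theta_n$. By Lemmas \ref{Basic}$(iii)$ and \ref{Double}, its two sides point canonically in $\M$ to the same level $i$. Both are true at $t$, and each of their components is false at $r$ iff $i\leq z$. For the side consisting of atoms, this holds by the definition of $\N$. For the other side, which has the form $S\bar A$, it holds by Lemma \ref{Root}. So all these equivalences are true at $r$.

By \eqref{e4}, the atom $v^0_0$ is true at $r$ and $u^0_0$ is false at $r$. Finally, $r$ sees the antichain $x_{1,0},x_{1,1},x_{1,2},y_0,t$, and at these five points, respectively, exactly $q_0,q_1,q_2,q_3,q_4$ among the atoms $q_i$ is true. Hence $bw_4$ is false at $r$. So $\Theta_n$ is false at $r$, a contradiction.
\end{proof}

\begin{cor}\label{WidthFive}
The logic $\DL+\{bw_5\}$ is a finitely axiomatizable intermediate logic of width at most five in which $\SF$ has an exponential speed-up over $\EF$.
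\end{cor}
\begin{proof}
Every $W_z$ has width at most five, so Theorem \ref{Main} applies with $\A=\{bw_5\}$. The logic is consistent, as its axioms are valid in $W$.
\end{proof}

\section{Modal Logics}\label{Modal}

In this section, we show that finite width is neither sufficient nor necessary for the equivalence of the two systems over $\mathsf{K4}$. For the first claim, we repeat the argument of Section \ref{Separation} on a simpler frame. For the second, we reduce a logic of unbounded width to $\mathsf{GL.3}$.

\subsection{A Logic of Width Two}

A modal formula can detect that a point is irreflexive. This lets us replace the ladder by a chain and the triples by single formulas. Let $V$ have the points $c_i$ and $d_i$, for $i\in\mathbb{N}$, with
\[
c_iRc_j\iff i>j,\qquad c_iRd_j\iff i\geq2j+2,\qquad d_iRc_j\iff d_iRd_j\iff i\geq j.
\]
This relation is transitive, every cone is finite, and no two distinct points see each other. Let $V_z$ be $V$ with two new points $r$ and $r'$, each of which sees $r$, $r'$ and the cone of $c_z$. The frame $V_z$ has width at most two, and the new points see $c_i$ iff $i\leq z$. In this subsection, we redefine the operators by
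\begin{gather*}
NA=A\wedge\Box\neg A,\qquad SA=N\Diamond NA,\qquad JA=\Diamond NA\wedge\neg SA\wedge\neg\Diamond SA,\\
GA=\Diamond JA\wedge\neg JA,\qquad FA=SGA.
\end{gather*}

\begin{lem}\label{ModalPointer}
In a model on $V_z$, the formula $NA$ is true either nowhere or at exactly one point, which is some $c_i$. In the first case, $SA$ and $FA$ are true nowhere. In the second case, $SA$ is true exactly at $c_{i+1}$ and $FA$ exactly at $c_{2i+3}$.
\end{lem}
\begin{proof}
A point satisfying $NA$ is irreflexive and sees no other such point, and the irreflexive points are the chain of the $c_i$. This proves the first claim and allows us to compute inside $V$. If $NA$ is true nowhere, then neither are $SA$, $JA$, $GA$ and $FA$.

Let $NA$ be true at $c_i$. Then $\Diamond NA$ defines $\{c_j\mid j>i\}\cup\{d_j\mid j\geq i\}$. The point $c_{i+1}$ sees no member of this set, so $SA$ defines $\{c_{i+1}\}$. Hence $JA$ defines $\{d_i\}$, and $GA$ defines $\{c_j\mid j\geq2i+2\}\cup\{d_j\mid j>i\}$. The point $c_{2i+2}$ sees no member of the last set, so $NGA$ is true there, and $SGA$ is true exactly at $c_{2i+3}$.
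\end{proof}

The role of $bw_4$ is now played by $\gamma=\Box(\Box(q\to\Box q)\to q)\to\Box q$. This is the axiom of $\mathsf{K4Grz}$, which is valid in finite transitive frames without proper clusters, and hence in $V$. If $q$ is false only at $r$, then $\gamma$ is false at $r$. Indeed, $\Box q$ fails at $r$, and so does $\Box(q\to\Box q)$, because of $r'$. Define $\DL^\Box$ as $\mathsf{K4}$ extended by $BW_2$ and the axioms
\[
(Dbl)\quad FSSp\eq SSFSp,\qquad\qquad(Step)\quad\neg\Diamond SSp\to\neg\Diamond Sp\vee\gamma.
\]
With single atoms $u^j$ and $v^j$, and $E_n(u)=\bigwedge_{j<n}(u^j\eq Fu^{j+1})$, let $\Theta^\Box_n$ be
\[
\boxdot\big(E_n(u)\wedge E_n(v)\wedge(u^n\eq Sp)\wedge(v^n\eq SSp)\big)\wedge\neg\Diamond v^0\;\to\;\neg\Diamond u^0\vee\gamma.
\]

\begin{thm}\label{WidthTwo}
The logic $\DL^\Box$ has width at most two. The formulas $\Theta^\Box_n$ have size $O(n)$ and polynomial-size $\DL^\Box$-$\SF$-proofs, but each of their $\DL^\Box$-$\EF$-proofs has at least $2^n$ lines.
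\end{thm}
\begin{proof}
For the upper bound, follow the proof of Theorem \ref{Upper}, with $\boxdot$ in front of the equivalences, $\gamma$ in place of $bw_4$, and $\neg\Diamond u^0$, $\neg\Diamond v^0$, $\neg\Diamond h^0$ in place of $u^0_0$, $v^0_0$, $h^0_0$. That proof used only $F=SG$, the two axioms, propositional reasoning, and replacement of equivalents. In $\mathsf{K4}$, the operator $\boxdot$ distributes over conjunctions, and replacement is provided by the fixed theorems $\boxdot(p\eq q)\to\boxdot(Fp\eq Fq)$ and $\boxdot(p\eq q)\to(\Diamond p\eq\Diamond q)$.

For the lower bound, suppose as before that $\pi$ is a Frege proof of $\Theta^\Box_n$ with fewer than $2^n$ instances of $(Step)$. The axioms of $\mathsf{K4}$ and $BW_2$ are valid in $V_z$. So is $(Dbl)$: by Lemma \ref{ModalPointer}, either $Sp$ and both sides are true nowhere, or $Sp$ is true exactly at some $c_i$ and both sides exactly at $c_{2i+5}$.

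Put $f(i)=2i+3$, so that $f^n(2)=f^n(1)+2^n$. Define a model $\M$ on $V$ by making $p$ true only at $c_0$, the atom $u^j$ only at $c_{f^{n-j}(1)}$, and $v^j$ only at $c_{f^{n-j}(2)}$, for $j\leq n$. Make $q$ true everywhere and all other atoms false. Let $\Sigma_\pi$ contain $\langle i\rangle\to\langle i+1\rangle$ whenever $\pi$ uses an instance of $(Step)$ with $A$ in place of $p$ such that $SA$ is true at $c_i$ in $\M$. By Lemma \ref{Unit}, some $I_z$ with $f^n(1)\leq z<f^n(2)$ satisfies $\Sigma_\pi$. Extend $\M$ to $V_z$ by making $q$ true at $r'$, and nothing else true at the new points.

As $\gamma$ is valid in $V$, an instance of $(Step)$ can fail only at a new point. For that, $SA$ must be true at some $c_i$ with $i\leq z<i+1$, which the choice of $z$ excludes for the instances in $\pi$. Both rules preserve truth at all points, so $\Theta^\Box_n$ is true at $r$. However, its equivalences are true everywhere by Lemma \ref{ModalPointer}, while $\neg\Diamond v^0$, $\Diamond u^0$ and $\neg\gamma$ are true at $r$. This is a contradiction.
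\end{proof}

\subsection{A Logic of Unbounded Width}

A \emph{comb} is a finite frame with a \emph{backbone} $b_1,\dots,b_m$ and with \emph{teeth} $l_i$, for $i$ in some set $I\subseteq\{1,\dots,m\}$ containing $1$. The point $b_i$ sees $b_j$ for $j<i$ and the teeth $l_j$ for $j\leq i$. The teeth see nothing, so they are exactly the points satisfying $\ell=\Box\bot$. Put
\[
\Box_lA=\Box(\ell\to A),\qquad\Box_bA=\Box(\neg\ell\to A),\qquad\boxdot_bA=A\wedge\Box_bA,
\]
and let $\Diamond_l$ and $\Diamond_b$ be the duals. Write $A^*$ for the result of replacing each $\Box$ in $A$ by $\Box_b$.

\begin{dfn}
The logic $\Comb$ is $\mathsf{GL}$ extended by $(BW_1)^*$ and
\[
(Tooth)\qquad\Box_b\Box_lp\to\Box_l(p\vee q)\vee\Box_l(p\vee\neg q).
\]
\end{dfn}

These axioms are valid in every comb. The first holds because the backbone is linearly ordered. The second holds because $b_i$ sees at most one tooth that no $b_j$ with $j<i$ sees. Since $b_m$ may see an antichain of $m$ teeth, $\Comb$ has unbounded width.

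The idea of the simulation is that a comb is a linear order with two valuations, one for the backbone and one for the teeth. To return from linear orders, a backbone point must read the valuation of its own tooth. It can do so whenever that tooth is the first to refute a relevant formula, and the other teeth can be ignored.

\begin{thm}\label{CombThm}
The systems $\Comb$-$\EF$ and $\Comb$-$\SF$ are p-equivalent.
\end{thm}
\begin{proof}
By Theorem \ref{Quoted}, it suffices to convert a $\Comb$-$\SF$-proof $\pi$ of $\varphi$ into a $\Comb$-$\EF$-proof. We proceed in three steps.

\emph{From combs to linear orders.} Take a new atom $e$, and a new atom $p'$ for each atom $p$ of $\pi$. Put $\hat e=e\vee\Box\bot$. Define two translations that commute with the Boolean connectives by
\[
p^\circ=p',\qquad(\Box A)^\circ=\top,\qquad p^\dagger=p,\qquad(\Box A)^\dagger=\Box A^\dagger\wedge\boxdot(\hat e\to A^\circ).
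\]
Their sizes are at most linear and quadratic, respectively. A model on a strict linear order $b_1,\dots,b_m$, where $b_i$ sees $b_j$ iff $j<i$, determines a model on a comb. The tooth $l_i$ is present iff $\hat e$ holds at $b_i$, and $p$ holds at $l_i$ iff $p'$ holds at $b_i$. By induction, $A$ holds at $b_i$ in the comb iff $A^\dagger$ holds at $b_i$ in the linear model, and $A$ holds at $l_i$ iff $A^\circ$ holds at $b_i$. Hence, for each axiom $A$ of $\Comb$, we have $A^\dagger\in\mathsf{GL.3}$, and $A^\circ$ is a tautology.

For a substitution $\sigma$, let $\sigma'$ fix $e$ and send $p$ to $\sigma(p)^\dagger$ and $p'$ to $\sigma(p)^\circ$. Then $\sigma(A)^\dagger=\sigma'(A^\dagger)$ and $\sigma(A)^\circ=\sigma'(A^\circ)$. We can therefore derive both $A^\dagger$ and $A^\circ$ in $\mathsf{GL.3}$-$\SF$ for each line $A$ of $\pi$ in turn. Axiom instances and substitutions are handled by $\sigma'$, modus ponens is preserved, and $(\Box A)^\dagger$ follows from $A^\dagger$ and $A^\circ$ by necessitation. Theorem \ref{Quoted} now gives $\mathsf{GL.3}$-$\EF$-proofs of $\varphi^\dagger$ and $\varphi^\circ$ in polynomial time.

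\emph{From linear orders to combs.} The map $*$ sends the axioms of $\mathsf{GL.3}$ to theorems of $\Comb$. For L\"ob's axiom, use its instance for $\neg\ell\to p$. The map also respects the rules and the extension axioms. So we obtain $\Comb$-$\EF$-proofs of $\varphi^{\dagger*}$ and of the box-free formula $\varphi^\circ$. After renaming the extension atoms, we may substitute into these proofs. Substituting $p$ for $p'$ in the second one gives $\varphi$ with its outermost boxed subformulas replaced by $\top$. Since $\ell\to\Box A$ is provable, we obtain $\ell\to\varphi$. It remains to derive $\neg\ell\to\varphi$.

\emph{Reading the teeth.} Let $\Gamma$ consist of $\bot$ and all $A$ such that $\Box A$ is a subformula of $\varphi$. For $A\in\Gamma$, put
\[
\nu_A=\Box_b\Box_lA\wedge\Diamond_l\neg A,\qquad D_AB=\Diamond_l(\neg A\wedge B),\qquad\nu=\bigvee_{A\in\Gamma}\nu_A.
\]
Let $\tau$ be the substitution with $\tau(e)=\nu$ and $\tau(p')=\bigvee_{A\in\Gamma}(\nu_A\wedge D_Ap)$ that fixes the other atoms. Write $B^\sharp=\tau(B^{\dagger*})$ and $B^\flat=\tau(B^\circ)$. We have a proof of $\varphi^\sharp$.

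The formula $\nu_A$ implies $D_A\top$ and $D_A\Box B$. The axiom $(Tooth)$, with $A\wedge A'$ for $p$ and $B$ for $q$, gives
\[
\nu_A\wedge\nu_{A'}\to\neg(D_AB\wedge D_{A'}\neg B).
\]
Taking $A'=A$, we see that under $\nu_A$ the operator $D_A$ commutes with negation. It also commutes with disjunction, and hence with all Boolean connectives. For general $A'$, we get $\nu_A\wedge\nu_{A'}\to(D_Ap\eq D_{A'}p)$, and so $\nu_A\to(\tau(p')\eq D_Ap)$. By induction on $B$, we derive
\begin{equation}\label{e5}
\nu_A\to(B^\flat\eq D_AB)
\end{equation}
for all $A\in\Gamma$, where $B$ is $\bot$ or a subformula of $\varphi$. Next, for $B\in\Gamma$, we derive
\begin{equation}\label{e6}
\Box_lB\eq\boxdot_b(\nu\to B^\flat).
\end{equation}
For the left-to-right direction, $\Box_lB\wedge\nu_A$ implies $D_AB$, and hence $B^\flat$ by \eqref{e5}. So $\Box_lB\to(\nu\to B^\flat)$ is provable, and we conclude using $\Box_lB\to\Box_b\Box_lB$. For the converse, L\"ob's axiom for $\Box_b$ gives $\neg\Box_lB\to\nu_B\vee\Diamond_b\nu_B$. As $D_BB$ is refutable, \eqref{e5} gives $\nu_B\to\nu\wedge\neg B^\flat$. Together, these prove the converse.

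Finally, we derive $\neg\ell\to(B\eq B^\sharp)$ by induction on the subformulas $B$ of $\varphi$. Only the box case needs an argument. We have
\[
(\Box B)^\sharp=\Box_bB^\sharp\wedge\boxdot_b(\nu\vee\Box_b\bot\to B^\flat).
\]
The formula $\neg\ell\wedge\Box_b\bot\to\nu_\bot$ is provable, so under $\neg\ell$ we may drop the disjunct $\Box_b\bot$. By the induction hypothesis and necessitation, the first conjunct is equivalent to $\Box_bB$. By \eqref{e6}, the second is equivalent to $\Box_lB$. Their conjunction is equivalent to $\Box B$, as required. Taking $B=\varphi$, we obtain $\neg\ell\to\varphi$, and hence $\varphi$.

All formulas in the last step have size polynomial in that of $\varphi$. The step uses polynomially many instances of fixed derivable rules, including those needed to split the disjunctions over $\Gamma$. So the whole conversion takes polynomial time.
\end{proof}

\begin{cor}
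Among the finitely axiomatizable transitive modal logics, finite width is neither sufficient nor necessary for the p-equivalence of $\EF$ and $\SF$.
\end{cor}
\begin{proof}
Combine Theorems \ref{WidthTwo} and \ref{CombThm}.
\end{proof}

\section{Conclusion and Future Work}

We separated $\SF$ from $\EF$ exponentially and unconditionally in an intermediate logic of width at most five and in a transitive modal logic of width at most two. In both cases, the frame has exponentially many positions with short names, and the points at these positions cannot see the root. Translating a proof into Horn formulas then shows that it must visit the positions one at a time. We also showed that the systems are equivalent for the logic of combs, whose width is unbounded.

Several questions remain. We have not tried to minimize the width in the intermediate case, and we do not determine the least width that allows a separation. Our example of unbounded width is modal, and it would be good to have an intermediate one. Finally, the examples suggest that what matters for the comparison problem is how many points can be named by short formulas and how much of this information is available at the root. It would be interesting to turn this suggestion into a criterion.

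\end{document}
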